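\documentclass[12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\KS}{C}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\B}[1]{\mathbb{B}^{#1}}
\newcommand{\eps}{\varepsilon}
\let\ge=\geqslant
\let\le=\leqslant

\title{Random noise increases Kolmogorov complexity:\\ a proof by one induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an $n$-bit string of Kolmogorov complexity at least $\alpha n$ and flip its bits independently with probability $\tau$. Posobin and Shen found the largest $\beta$ for which the result is guaranteed, with high probability, to have complexity at least $\beta n-o(n)$. Their proof starts from an entropy inequality for $n$-bit random variables and amplifies it by concentration of measure.

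We give a self-contained proof that needs neither tool. The required bound for subsets of the Boolean cube is obtained by splitting the sets according to their first bit and applying H\"older's inequality to a sum of two terms. The same argument reduces the error term from $O(\sqrt n\log^{3/2}n)$ to $O(\sqrt{n\log n})$, which is the optimal order.
\end{abstract}

\section{Introduction}

Let $\KS(x)$ be the plain Kolmogorov complexity of a binary string $x$, that is, the length of its shortest description under a fixed optimal decompressor~\cite{SUV}. Suppose that $x$ has $n$ bits and can be compressed to half of its length. We send it through a channel that corrupts about one bit in a hundred. How well can the received string be compressed?

If we may choose the corrupted positions, we can raise the complexity by an amount linear in $n$. Buhrman, Fortnow, Newman and Vereshchagin~\cite{BFNV} deduced this from Harper's isoperimetric theorem, and Kozachinskiy and Vereshchagin~\cite{KV} recently described all possible values of the largest gain. Posobin and Shen~\cite{PS} determined the gain that is guaranteed when the positions are random. This is the result we reprove.

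We keep their notation. Logarithms are binary, $\B n=\{0,1\}^n$, and $N_\tau(x)$ is the random string obtained from $x$ by flipping each bit independently with probability $\tau$. We also put
\[
\HH(p)=-p\log p-(1-p)\log(1-p),\qquad N(p,\tau)=p+\tau-2p\tau,
\]
with $0\log0=0$. An example from~\cite{PS} shows what to expect.

\begin{example}
Let the bits of $x$ be independent, each equal to $1$ with probability $p$. The bits of $N_\tau(x)$ are then independent too, and each equals $1$ with probability $N(p,\tau)$. So the complexity per bit typically goes from about $\HH(p)$ to about $\HH(N(p,\tau))$.
\end{example}

The theorem says that no string gains substantially less than this.

\begin{theorem}\label{thm:main}
There is a constant $c$ with the following property. Let $p\in[0,1/2]$ and $\tau\in(0,1)$, and put $\alpha=\HH(p)$ and $\beta=\HH(N(p,\tau))$. Then for all positive integers $n,m$ and every $x\in\B n$ with $\KS(x)\ge\alpha n$,
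\[
\Pr\bigl[\KS(N_\tau(x))\ge\beta n-c\sqrt{nm}\,\bigr]\ge1-2^{-m}.
\]
\end{theorem}

\begin{remark}
For $m=\lceil\log n\rceil$ we get probability at least $1-1/n$ and an error term $O(\sqrt{n\log n})$ that does not depend on $p$ or $\tau$. This is the main theorem of Posobin and Shen~\cite[Theorem~2]{PS}, where the error term is $O(\sqrt n\log^{3/2}n)$. Doubling $m$ gives probability at least $1-1/n^2$, the form they use to show that noise increases effective Hausdorff dimension.
\end{remark}

Section~\ref{sec:sketch} describes the idea and its relation to earlier work. In Section~\ref{sec:comb} we prove a statement about sets, and in Section~\ref{sec:complexity} we translate it into Theorem~\ref{thm:main}. We need one classical fact about the function $\HH$, and the Appendix gives a short proof of it.

\section{Proof sketch}\label{sec:sketch}

\subsection{From strings to sets}

Let $B$ be the set of strings of low complexity, and let $A$ be the set of strings that the noise sends into $B$ with probability at least $\eps$. If $A$ contains a string of complexity $\alpha n$, then it has roughly $2^{\alpha n}$ elements or more, since its members can be described by their positions in an enumeration. We have to deduce that $B$ has roughly $2^{\beta n}$ elements or more, even when $\eps$ is small.

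In~\cite{PS} this is done by the method of Ahlswede, G\'acs and K\"orner~\cite{AGK}, in four steps:
\begin{itemize}
\item the curve $p\mapsto(\HH(p),\HH(N(p,\tau)))$ is shown to be convex;
\item conditional entropies are used to turn this into an inequality for $n$-bit random variables, known as Mrs.~Gerber's lemma~\cite{WZ};
\item a coding argument gives the claim about sets for $\eps$ close to $1$;
\item small $\eps$ is handled by replacing $B$ with a Hamming neighborhood, using the blowing-up lemma, which is derived from the Azuma--Hoeffding and McDiarmid inequalities.
\end{itemize}
We keep the first fact, which concerns a single bit. One induction replaces the other three steps.

\subsection{An inequality suitable for induction}

For $A,B\subset\B n$ let
\[
W(A,B)=\sum_{x\in A}\Pr[N_\tau(x)\in B].
\]
We look for a bound of the form
\[
W(A,B)\le K^n(\#A)^{1-\lambda s}(\#B)^s
\]
with a small $s>0$. Such a bound passes from $n-1$ to $n$ as soon as we can compare two norms of vectors in the plane, one taken before the noise and one after it. Finding the best $K$ is unnecessary. For a probability vector $u$, the logarithm of its $\ell_{1/(1-s)}$-norm is $-s\HH(u)+O(s^2)$. So, up to $O(s^2)$, the comparison just says that the curve lies above a line of slope $\lambda$, and we take the tangent at $(\alpha,\beta)$.

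When we solve the resulting inequality for $\log\#B$, the quadratic error costs $O(sn)$ bits and the threshold $\eps$ costs $\log(1/\eps)/s$ bits. Balancing them gives the square root in Theorem~\ref{thm:main}.

\subsection{Where the tools come from}

The convexity of the curve is due to Wyner and Ziv~\cite{WZ}. The induction is the usual one for two-function hypercontractivity; it goes back to Bonami~\cite{Bonami}, see~\cite[Chapters 9 and 10]{OD}. Ahlswede and G\'acs~\cite{AG} connected limiting cases of such norm inequalities with entropy. Our estimate for the norm expresses the familiar fact that R\'enyi entropies of order close to $1$ are close to Shannon entropy. Quantities of this kind were used to prove strong converse theorems by Arimoto~\cite{Arimoto} and, for problems of the type considered in~\cite{AGK}, by Oohama~\cite{Oohama}.

Other substitutes for the blowing-up lemma are known. Liu, van Handel and Verd\'u~\cite{LHV} already obtained square-root error terms for the image-size problem of~\cite{AGK}, by combining entropy inequalities, convex duality and reverse hypercontractivity. Tyagi and Watanabe~\cite{TW} use a change of measure. Yu~\cite{Yu} proves sharp two-function inequalities and a R\'enyi version of Mrs.~Gerber's lemma. These methods cover general channels. They work with information quantities for $n$ letters, which have to be reduced to one-letter expressions and then evaluated.

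What we add is the observation that, with exponents chosen from the tangent and a loss of $O(s^2)$ allowed, the elementary induction alone gives the optimal $\beta$ and the optimal order of the error. The only entropy in the proof is that of a single bit.

\section{Combinatorial version}\label{sec:comb}

Fix $p,\tau,\alpha,\beta$ as in Theorem~\ref{thm:main}. By a \emph{distribution} we mean a non-negative vector $u=(u_0,u_1)$ with $u_0+u_1=1$, and we write $\HH(u)$ for $\HH(u_1)$. The noise acts on one bit by the matrix
\[
T=\begin{pmatrix}1-\tau&\tau\\ \tau&1-\tau\end{pmatrix}.
\]
For any non-negative vector $u$ let $\|u\|_q=(u_0^q+u_1^q)^{1/q}$.

The first lemma says that the curve lies above its tangent. It is proved in the Appendix.

\begin{lemma}\label{lem:tangent}
There is $\lambda\in[0,1]$ such that $\HH(Tu)\ge\beta+\lambda(\HH(u)-\alpha)$ for every distribution $u$.
\end{lemma}

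The second lemma converts entropies into norms.

\begin{lemma}\label{lem:norm}
For every distribution $u$ and every $s\in[0,1/2]$,
\[
2^{-s\HH(u)}\le\|u\|_{1/(1-s)}\le2^{-s\HH(u)+2s^2}.
\]
\end{lemma}

\begin{proof}
Write $1/(1-s)=1+\sigma$, and let the random variable $L\ge0$ take the value $\ln(1/u_i)$ with probability $u_i$. Then $u_0^{1+\sigma}+u_1^{1+\sigma}=\E e^{-\sigma L}$ and $\E L=\HH(u)\ln2$. Also $\E L^2\le2\ln2$, because $r\ln^2r\le4/e^2<\ln2$ for $0<r\le1$. Jensen's inequality and the bound $e^{-z}\le1-z+z^2/2$ for $z\ge0$ give
\[
2^{-\sigma\HH(u)}\le\E e^{-\sigma L}\le1+(-\sigma\HH(u)+\sigma^2)\ln2\le2^{-\sigma\HH(u)+\sigma^2}.
\]
Raise this to the power $1-s$ and note that $(1-s)\sigma=s$ and $(1-s)\sigma^2\le2s^2$.
\end{proof}

Now we can carry out the induction. Fix $\lambda$ from Lemma~\ref{lem:tangent}.

\begin{proposition}\label{prop:induction}
Let $0<s\le1/2$ and $K=2^{-s(\beta-\lambda\alpha)+2s^2}$. For all $n\ge0$ and $A,B\subset\B n$,
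\[
W(A,B)=\sum_{x\in A}\Pr[N_\tau(x)\in B]\le K^n(\#A)^{1-\lambda s}(\#B)^s.
\]
\end{proposition}

\begin{proof}
For a distribution $u$, apply the upper bound of Lemma~\ref{lem:norm}, then Lemma~\ref{lem:tangent}, and then the lower bound of Lemma~\ref{lem:norm} with $\lambda s$ in place of $s$:
\begin{equation}\label{eq:bit}
\|Tu\|_{1/(1-s)}\le2^{-s\HH(Tu)+2s^2}\le K\,2^{-\lambda s\HH(u)}\le K\|u\|_{1/(1-\lambda s)}.
\end{equation}
By homogeneity, the inequality between the two ends holds for all non-negative vectors $u$.

For $n=0$ both sides of the claim equal $1$ if $A$ and $B$ are non-empty, and $0$ otherwise. For $n\ge1$, split the sets by the first bit: $A_i=\{x:ix\in A\}$ and $B_j=\{y:jy\in B\}$. Put $u_i=(\#A_i)^{1-\lambda s}$, so that $\|u\|_{1/(1-\lambda s)}=(\#A)^{1-\lambda s}$. Then
\begin{align*}
W(A,B)&=\sum_{i,j}T_{ji}\,W(A_i,B_j)\\
&\le K^{n-1}\sum_j(Tu)_j\,(\#B_j)^s&&\text{(induction hypothesis)}\\
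&\le K^{n-1}\|Tu\|_{1/(1-s)}\,(\#B_0+\#B_1)^s&&\text{(H\"older's inequality)}\\
&\le K^n(\#A)^{1-\lambda s}(\#B)^s&&\text{(by \eqref{eq:bit})}.\qedhere
\end{align*}
\end{proof}

It remains to choose $s$. We allow $A$ to be somewhat smaller than $2^{\alpha n}$, as this is what we will have in the next section.

\begin{proposition}\label{prop:sets}
Let $n\ge1$, $0<\eps<1$ and $\Delta\ge0$. Suppose that $A,B\subset\B n$, that $\#A\ge2^{\alpha n-\Delta}$, and that $\Pr[N_\tau(x)\in B]\ge\eps$ for every $x\in A$. Then
\[
\log\#B\ge\beta n-\Delta-\sqrt{8n\log(1/\eps)}.
\]
\end{proposition}

\begin{proof}
Both sets are non-empty. Put $s=\sqrt{\log(1/\eps)/(2n)}$, so the square root in the claim equals $4sn$. If $s>1/2$, the claimed lower bound is negative and there is nothing to prove. Otherwise combine $W(A,B)\ge\eps\,\#A$ with Proposition~\ref{prop:induction}, take logarithms and divide by $s$:
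\[
\log\#B\ge\beta n+\lambda(\log\#A-\alpha n)-2sn-\frac{\log(1/\eps)}s\ge\beta n-\Delta-4sn.
\]
The last step uses $0\le\lambda\le1$.
\end{proof}

\begin{remark}
Appendix~A of~\cite{PS} applies the standard hypercontractive inequality and obtains only the line $\beta=1-(1-2\tau)^2(1-\alpha)$. That inequality is exact for constant functions, and the line is the tangent to the curve at its endpoint $(1,1)$. Proposition~\ref{prop:induction} need not be exact for $A=B=\B n$, and this freedom makes all the other tangents available.
\end{remark}

\section{Complexity statement}\label{sec:complexity}

The passage to complexity is the enumeration argument of~\cite{BFNV}. Since $\tau$ may be non-computable, we round it, as in~\cite{PS}. All constants in the $O$-notation depend only on the decompressor.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $m\le n$, since otherwise the claim is trivial for $c\ge1$. Let $k$ be the least integer such that
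\[
\Pr[\KS(N_\tau(x))\le k]>2^{-m}.
\]
Then $0\le k\le n+O(1)$, and by minimality $\KS(N_\tau(x))\ge k$ with probability at least $1-2^{-m}$. So it suffices to show that $k\ge\beta n-O(\sqrt{nm})$.

Put $\eps=2^{-m}/4$ and round $\tau$ down to an integer multiple $\tau'$ of $\eps/n$. The noises $N_\tau$ and $N_{\tau'}$ can be coupled so that they disagree in each position with probability at most $\eps/n$. Hence the probabilities they give to any event differ by at most $\eps$. Define
\[
B=\{y\in\B n:\KS(y)\le k\},\qquad A=\{z\in\B n:\Pr[N_{\tau'}(z)\in B]\ge2\eps\}.
\]
Then $x\in A$, and $\Pr[N_\tau(z)\in B]\ge\eps$ for every $z\in A$.

The numbers $n,m,k,\tau'$ have a self-delimiting description of $O(m+\log n)$ bits. Given them, we can enumerate $B$ by running all programs of length at most $k$. We can therefore enumerate $A$: list $z$ once the part of $B$ found so far has probability at least $2\eps$ under $N_{\tau'}(z)$, which is a comparison of rational numbers. The string $x$ is determined by these parameters and its position in the list, so
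\[
\alpha n\le\KS(x)\le\log\#A+O(m+\log n).
\]
Thus Proposition~\ref{prop:sets} applies with $\Delta=O(m+\log n)$. As $\#B<2^{k+1}$, it gives
\[
k+1>\beta n-O(m+\log n)-\sqrt{8n(m+2)}.
\]
For $1\le m\le n$ all the error terms are $O(\sqrt{nm})$.
\end{proof}

\begin{remark}
For probability $1-1/n$, an error term valid for all $p$ and $\tau$ cannot be $o(\sqrt{n\log n})$. Take $p=0$, $\tau=1/4$ and $x=0^n$, and let $d=\lfloor(n-\sqrt{n\ln n})/4\rfloor$. By Stirling's formula, $N_\tau(x)$ has exactly $d$ ones with probability
\[
\Theta(n^{-1/2})\exp\Bigl(-(1+o(1))\frac{(n/4-d)^2}{3n/8}\Bigr)=n^{-2/3+o(1)},
\]
which exceeds $1/n$ for large $n$. Every string with $d$ ones has complexity at most $n\HH(d/n)+O(\log n)$. Since $\HH'(1/4)>0$, this is $\beta n-\Omega(\sqrt{n\log n})$.
\end{remark}

\section*{Appendix: The tangent inequality and its proof}

We verify the convexity found by Wyner and Ziv~\cite{WZ} by writing the slope as an average of a monotone function. This is the device behind the monotone form of l'H\^opital's rule. For other proofs see~\cite{Cheng} and~\cite[Appendix~B]{PS}.

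\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
Put $\rho=1-2\tau$ and $h(t)=\HH(\frac{1-t}2)$. The matrix $T$ multiplies the difference $t=u_0-u_1$ by $\rho$, and $h$ is even. So the points $(\HH(u),\HH(Tu))$ form the curve $(h(t),h(\rho t))$, $0\le t\le1$, which passes through $(\alpha,\beta)$. We have
\[
h'(t)=-\frac12\log\frac{1+t}{1-t}=-\frac1{\ln2}\int_0^t\frac{dw}{1-w^2}.
\]
Hence for $0<t<1$ the slope of the curve is
\[
\frac{\rho\,h'(\rho t)}{h'(t)}=\int_0^t\frac{\rho^2\,dw}{1-\rho^2w^2}\Bigg/\int_0^t\frac{dw}{1-w^2}.
\]
This is the average over $[0,t]$, with weight $1/(1-w^2)$, of the function
\[
\frac{\rho^2(1-w^2)}{1-\rho^2w^2}=1-\frac{1-\rho^2}{1-\rho^2w^2},
\]
which is non-increasing in $w$ and takes values in $[0,1]$. So the slope is non-increasing in $t$ and lies in $[0,1]$. The abscissa $h(t)$ strictly decreases with $t$. The curve is therefore the graph of a continuous convex function on $[0,1]$ with slopes in $[0,1]$. Such a graph lies above its tangent at $(\alpha,\beta)$, taken one-sided if $\alpha$ is $0$ or $1$, and we let $\lambda$ be the slope of this tangent.
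\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AG} R.~Ahlswede, P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4 (1976), 925--939.

\bibitem{AGK} R.~Ahlswede, P.~G\'acs, J.~K\"orner. Bounds on conditional probabilities with applications in multi-user communication. \emph{Z. Wahrsch. Verw. Gebiete} 34 (1976), 157--177.

\bibitem{Arimoto} S.~Arimoto. On the converse to the coding theorem for discrete memoryless channels. \emph{IEEE Trans. Inform. Theory} 19 (1973), 357--359.

\bibitem{Bonami} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} 20 (1970), 335--402.

\bibitem{BFNV} H.~Buhrman, L.~Fortnow, I.~Newman, N.~Vereshchagin. Increasing Kolmogorov complexity. \emph{STACS 2005}, LNCS 3404, 412--421.

\bibitem{Cheng} F.~Cheng. Generalization of Mrs.~Gerber's lemma. arXiv:1409.1668.

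\bibitem{KV} A.~Kozachinskiy, N.~Vereshchagin. Maximal Kolmogorov complexity in a Hamming ball. arXiv:2609.11362.

\bibitem{LHV} J.~Liu, R.~van Handel, S.~Verd\'u. Second-order converses via reverse hypercontractivity. arXiv:1812.10129.

\bibitem{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Oohama} Y.~Oohama. Exponent function for one helper source coding problem at rates outside the rate region. arXiv:1504.05891.

\bibitem{PS} G.~Posobin, A.~Shen. Random noise increases Kolmogorov complexity and Hausdorff dimension. arXiv:1808.04626.

\bibitem{SUV} A.~Shen, V.~A.~Uspensky, N.~Vereshchagin. \emph{Kolmogorov Complexity and Algorithmic Randomness}. American Mathematical Society, 2017.

\bibitem{TW} H.~Tyagi, S.~Watanabe. Strong converse using change of measure arguments. arXiv:1805.04625.

\bibitem{WZ} A.~D.~Wyner, J.~Ziv. A theorem on the entropy of certain binary sequences and applications: Part~I. \emph{IEEE Trans. Inform. Theory} 19 (1973), 769--772.

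\bibitem{Yu} L.~Yu. Strong Brascamp--Lieb inequalities. arXiv:2102.06935.

\end{thebibliography}

\end{document}
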